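\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\frs}{\mathfrak s}
\newcommand{\tri}{\mathfrak{tri}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\br}{\mathfrak{br}}
\newcommand{\der}{\operatorname{\mathfrak{der}}}
\newcommand{\inder}{\operatorname{\mathfrak{inder}}}
\newcommand{\bil}{\mathrm b}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

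\begin{document}

\title{Root gradings and the models of three modular Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of Elduque's theorems on the models of the exceptional
Lie superalgebras $\el(5;3)$, $\br(2;3)$ and $\br(2;5)$. The roots of
$\el(5;3)$, and of the two entries of the Supermagic Square related to it, are
vectors of square length at most $4$ in a Euclidean lattice, and this makes the
classical argument on simple roots work in characteristic $3$. The Jacobi
identity for $\br(2;5)$ is deduced from the Pl\"ucker relation.
\end{abstract}

\maketitle

\section*{Introduction}

The classification by Bouarroudj, Grozman and Leites \cite{BGL} of the finite
dimensional modular Lie superalgebras with an indecomposable Cartan matrix
contains several exceptions in characteristics $3$ and $5$. Most of them come
from the Supermagic Square of Cunha and Elduque \cite{CE1}. Three that do not,
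$\el(5;3)$, $\br(2;3)$ and $\br(2;5)$, received concrete models in
\cite{Models}. The main results of that paper are the following, the
characteristic being $3$ in the first four and $5$ in the last.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The fixed subalgebra of a natural involution of $\g(S_8,S_{1,2})$ is
maximal and isomorphic to $\el(5;3)$.
\item The Lie superalgebra of the orthogonal triple system $T_{2S_8}$ is
isomorphic to $\el(5;3)$.
\item The $(-1)$-eigenspace of the involution in (i) is an orthosymplectic triple
system $T$, with $\der T\cong\el(5;3)$ and $\g(T)\cong\g(S_{4,2},S_{4,2})$.
\item The Lie superalgebra of the orthosymplectic triple system $B(4,2)^0$ is
isomorphic to $\br(2;3)$.
\item An explicit superalgebra built on two symplectic planes is a Lie
superalgebra isomorphic to $\br(2;5)$.
\end{enumerate}

The proofs in \cite{Models} rest on the descriptions of $\g(S_8,S_{1,2})$ and
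$\g(S_{4,2},S_{4,2})$ by contractions of tensors in \cite[\S5]{CE1}, on an
isomorphism from \cite{CE2} involving the derivations of the Albert algebra, and
on case by case computations. Other constructions in characteristic $3$ have been
found since. Kannan \cite{Kannan} obtained $\el(5;3)$ and $\br(2;3)$ by
semisimplifying Lie algebras, and Cunha and Elduque \cite{CE25} and Smet
\cite{Smet} obtained $\el(5;3)$ from tensor products of composition algebras.
Tables of roots appear in \cite{BLLS}.

Our aim is a simpler proof of (i)--(v), over arbitrary fields of the stated
characteristics. The point is to lift the invariant form from the Cartan
subalgebra to a \emph{positive definite} integral form on a lattice containing
the roots. In (i) and (iii) all roots then have square length at most $4$, so the
sum of two roots at an acute angle is never a root. This one fact yields the
Chevalley generators, the maximality and the triple system identity, with no
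structure constants. No result of \cite{Models} is used. What we quote is the
background needed to state the theorems: the construction of the Supermagic
Square with the principle of triality, and the basic facts on triple systems.

Several ingredients are borrowed. The treatment of simple roots is the classical
one \cite[\S10]{Hum}, and Lemma \ref{le:recognition} is the usual recognition
principle (compare \cite[\S4]{CE1}). The degrees we use, and the choices of
simple roots, come from \cite{MagicII,CE1,Models}. The invariant form is that of
\cite{NewLook,Models}, and the idea of testing the identity in (iii) on
generators of $T\otimes T$ is in \cite{Models}. Viewing the Jacobi identity as
the vanishing of a $4$-linear form is the idea behind Kostant's criterion
\cite{Kostant}.

\smallskip

Root gradings are introduced in \S1, and found in the Supermagic Square in \S2.
Statement (i) is proved in \S3, (ii) and (iii) in \S4, (iv) in \S5 and (v) in
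\S6.

\smallskip

We work with finite dimensional spaces over a field $k$ of characteristic
$p\in\{3,5\}$. In exponents of $-1$, a homogeneous element stands for its parity.
The letters $V$, $W$, $V_i$ denote planes with a nonzero alternating form
$\la.|.\ra$, and $\gamma_{u,v}=\la u|.\ra v+\la v|.\ra u$. These maps span
$\frsp(V)$.

\section{Root gradings}

Let $A=(a_{ij})$ be an invertible $n\times n$ matrix over $k$, with a parity
attached to each index. Recall (\cite{BGL}, \cite[\S4]{CE1}) that the
contragredient Lie superalgebra $\g(A)$ is characterized as follows. It is
$\bZ^n$-graded and generated by elements $E_i,F_i$ of the given parities, whose
degrees are the $i$th basis vector and its opposite. These satisfy
\[
[E_i,F_j]=\delta_{ij}H_i,\qquad [H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j,
\]
where the $H_i$ commute and form a basis of the component of degree $0$. Finally,
every nonzero graded ideal meets this component. Rescaling the rows of $A$ does
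not change $\g(A)$. The superalgebras of the title are given by
\begin{equation}\label{eq:cartan}
\el(5;3):\ \begin{pmatrix}
0&-2&0&0&0\\ -1&2&-2&0&0\\ 0&-1&2&-1&0\\ 0&0&-1&2&-1\\ 0&0&0&-1&2
\end{pmatrix},\qquad
\br(2;p):\ \begin{pmatrix}0&-1\\-2&1\end{pmatrix}.
\end{equation}
For $\el(5;3)$ only the first index is odd, and for $\br(2;p)$ both are. These
are matrices from \cite{BGL}, ordered as in \cite{Models}.

\begin{definition}
Let $\Lambda$ be a lattice with a positive definite integral form $(.,.)$ of
determinant prime to $p$, and write $|\alpha|^2=(\alpha,\alpha)$. A \emph{root
grading} of a Lie superalgebra is a $\Lambda$-grading
$\g=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$, compatible with parity, together
with an isomorphism $\alpha\mapsto h_\alpha$ from $k\otimes\Lambda$ onto the
component $\h=\g_0$, which is even, such that:
\begin{itemize}
\item $\Phi=-\Phi$, and the $h_\alpha$ with $\alpha\in\Phi$ are nonzero and span $\h$;
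\item $[h_\alpha,x]=(\alpha,\beta)x$ for $\alpha,\beta\in\Lambda$ and $x\in\g_\beta$;
\item $\dim\g_\alpha=1$ and $[\g_\alpha,\g_{-\alpha}]=kh_\alpha$ for $\alpha\in\Phi$.
\end{itemize}
It is \emph{short} if $p=3$, every root has $|\alpha|^2\le4$, and
$(\alpha,\Phi)\subseteq2\bZ$ for the roots with $|\alpha|^2=4$.
\end{definition}

The condition on $[\g_\alpha,\g_{-\alpha}]$ follows from the others if $\g$ has a
nondegenerate invariant supersymmetric form $B$ of degree $0$ with
$B(h_\alpha,h_\beta)=(\alpha,\beta)$. Indeed, $B(h,[x,y])=B([h,x],y)$ for
$h\in\h$ gives
\begin{equation}\label{eq:coroot}
[x,y]=B(x,y)h_\alpha\qquad(x\in\g_\alpha,\ y\in\g_{-\alpha}).
\end{equation}

In the rest of this section $\g$ carries a root grading. Note that
$\g_\alpha=[\h,\g_\alpha]$ for every root, and that every nonzero graded ideal
meets $\h$, since together with $\g_\alpha$ it contains $h_\alpha$.

\begin{lemma}\label{le:recognition}
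Let $\alpha_1,\dots,\alpha_n$ be linearly independent roots such that no
$\alpha_i-\alpha_j$ is a root and the spaces $\g_{\pm\alpha_i}$ generate $\g$.
Then the $h_{\alpha_i}$ form a basis of $\h$, and $\g\cong\g(A)$ for the Gram
matrix $A=\bigl((\alpha_i,\alpha_j)\bigr)$ reduced modulo $p$.
\end{lemma}
\begin{proof}
Choose $E_i\in\g_{\alpha_i}$ and $F_i\in\g_{-\alpha_i}$ with
$[E_i,F_i]=h_{\alpha_i}$. The relations of $\g(A)$ hold, so $\h$ is spanned by
the $h_{\alpha_i}$. These form a basis because $n\le\dim\h$, and hence $A$ is
invertible. The condition on graded ideals has just been noted.
\end{proof}

\begin{lemma}\label{le:faithful}
Let $\g=\g_+\oplus\g_-$ be a $\bZ_2$-grading in which $\g_+$ is the sum of $\h$
and some root spaces, and $\g_-$ is the sum of the others. If the $h_\alpha$ with
$\g_\alpha\subseteq\g_-$ span $\h$, then $\g_+=[\g_-,\g_-]$, and $\g_+$ acts
faithfully on $\g_-$.
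\end{lemma}
\begin{proof}
The ideal $[\g_-,\g_-]$ of $\g_+$ contains $\h$, so it is $\g_+$. The kernel of
the action is a graded ideal of $\g$ which does not meet $\h$, so it is $0$.
\end{proof}

The next lemma is the key to the results on $\el(5;3)$.

\begin{lemma}\label{le:acute}
Assume that the root grading is short, and let $\alpha\ne\beta$ be roots with
$(\alpha,\beta)>0$. Then $\alpha+\beta\notin\Phi$, $\alpha-\beta\in\Phi$, and
$\g_\alpha=[\g_\beta,\g_{\alpha-\beta}]$.
\end{lemma}
\begin{proof}
We have $2\le2(\alpha,\beta)<|\alpha|^2+|\beta|^2\le8$. Hence
$|\alpha+\beta|^2\ge5$, and $\alpha+\beta$ is not a root. Also
$(\alpha,\beta)\le3$. Equality would force one of the two roots to have square
length $4$, and then $(\alpha,\beta)$ would be even. So $(\alpha,\beta)\ne0$ in
$k$. Take $0\ne x\in\g_\alpha$, $y\in\g_\beta$ and $z\in\g_{-\beta}$ with
$[y,z]=h_\beta$. Since $[y,x]=0$, we get $[y,[z,x]]=(\alpha,\beta)x\ne0$.
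\end{proof}

Fix a real linear function on $\Lambda$ that vanishes on no root. As usual, a
positive root is \emph{simple} if it is not the sum of two positive roots.

\begin{proposition}\label{pr:short}
The simple roots of a short root grading satisfy the hypotheses of Lemma
\ref{le:recognition}. In particular, $\g$ is determined up to isomorphism by its
roots, their parities and their inner products.
\end{proposition}
\begin{proof}
The difference of two simple roots is not a root, so by Lemma \ref{le:acute}
distinct simple roots have inner product $\le0$. As they lie in an open
half-space, they are linearly independent \cite[\S10.1]{Hum}. A positive root
$\alpha$ is a sum of simple roots, so $(\alpha,\beta)>0$ for some simple $\beta$.
If $\alpha\ne\beta$, then $\alpha-\beta$ is a root, positive because $\beta$ is
simple, and $\g_\alpha=[\g_\beta,\g_{\alpha-\beta}]$. By induction the simple
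root spaces generate all the positive ones. The same holds for the negative
roots, and $\h$ is spanned by the spaces $[\g_\alpha,\g_{-\alpha}]$.
\end{proof}

\section{Two superalgebras in the Supermagic Square}

From here until the end of \S5, $p=3$. We first recall the construction in
\cite[\S\S2--3]{CE1}.

Let $S$ be one of the para-Hurwitz superalgebras $S_8$, $S_{1,2}$, $S_{4,2}$,
attached to the split octonions, to $B(1,2)$ and to $B(4,2)$. Its product
$\bullet$ and the polar form $\bil$ of its norm satisfy
$\bil(x\bullet y,z)=\bil(x,y\bullet z)$. In particular $S_{1,2}=k1\oplus V$, with
$V$ odd and $\bil(u,v)=\la u|v\ra$ on $V$. The triality superalgebra $\tri(S)$ is
spanned by the homogeneous triples $d=(d_0,d_1,d_2)\in\osp(S)^3$ with
$d_0(x\bullet y)=d_1(x)\bullet y+(-1)^{dx}x\bullet d_2(y)$. It has the
automorphism $\theta(d)=(d_2,d_0,d_1)$, and it contains the elements
\[
t_{x,y}=\bigl(\sigma_{x,y},\ \tfrac12\bil(x,y)-r_xl_y,\ \tfrac12\bil(x,y)-l_xr_y\bigr),
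\]
where $l_x(y)=x\bullet y$, $r_x(y)=(-1)^{xy}y\bullet x$ and
\[
\sigma_{x,y}(z)=(-1)^{yz}\bil(x,z)y-(-1)^{x(y+z)}\bil(y,z)x.
\]
The Lie superalgebra
$\g(S,S')=\tri(S)\oplus\tri(S')\oplus\bigoplus_{i\in\bZ_3}\iota_i(S\otimes S')$
has $\tri(S)\oplus\tri(S')$ as a subalgebra, which acts on
$\iota_i(S\otimes S')$ through the $i$th components, and
\begin{equation}\label{eq:square}
\begin{split}
[\iota_i(x\otimes x'),\iota_{i+1}(y\otimes y')]
 &=(-1)^{x'y}\iota_{i+2}\bigl((x\bullet y)\otimes(x'\bullet y')\bigr),\\
[\iota_i(x\otimes x'),\iota_i(y\otimes y')]
 &=(-1)^{x'y}\bigl(\bil(x',y')\theta^it_{x,y}+\bil(x,y)\theta^it_{x',y'}\bigr).
\end{split}
\end{equation}

Write $S^{(i)}$ for $S$ with the action of $\tri(S)$ through $d_i$. We use the
principle of triality in the following form (\cite[\S35]{KMRT} and
\cite[\S2]{MagicII} for $S_8$; \cite[Theorem 5.6]{EO} and \cite[\S2]{CE1} for the
other two). Each map $d\mapsto d_i$ is an isomorphism onto $\osp(S)$. The spaces
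$\tri(S)$ and $S^{(i)}$ are graded by weights, compatibly with the action, with
$\bil$ and with the products $S^{(i)}\times S^{(i+1)}\to S^{(i+2)}$. The weights,
all of multiplicity one, are these:
\[
\begin{array}{c|c|c}
S&\text{weights of }S^{(i)}&\text{roots of }\tri(S)\\ \hline
S_8&\pm\eps_1,\dots,\pm\eps_4\ (i=0);\ \text{half of }\Sigma_4\ (i=1,2)
   &\pm\eps_j\pm\eps_l\\
S_{1,2}&0\ \text{even};\ \pm\delta\ \text{odd}
   &\pm2\delta\ \text{even};\ \pm\delta\ \text{odd}\\
S_{4,2}&\pm\eta_{i+1}\pm\eta_{i+2}\ \text{even};\ \pm\eta_i\ \text{odd}
   &\pm2\eta_j\ \text{even};\ \pm\eta_0\pm\eta_1\pm\eta_2\ \text{odd}
\end{array}
\]
Here $\Sigma_n=\{\frac12(\pm\eps_1\pm\dots\pm\eps_n)\}$, and the two halves of
$\Sigma_4$ are given by the parity of the number of minus signs. We also put
$\mathsf B_n=\{\pm\eps_j,\ \pm\eps_j\pm\eps_l: 1\le j,l\le n,\ j\ne l\}$.
Moreover, $\tri(S_{1,2})=\{(d,d,d):d\in\osp(S_{1,2})\}$ is identified with
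$\frsp(V)\oplus V$, and then $t_{u,v}=-\gamma_{u,v}$ for $u,v\in V$.

Declare the vectors $\eps_j$, $\delta$, $\eta_j$ to be orthogonal, with
\[
|\eps_j|^2=2,\qquad |\delta|^2=|\eta_j|^2=1 .
\]
For each $S$ the weights generate an integral lattice, of determinant $4$ or $1$.
Let $h_\alpha\in\tri(S)$ act as $(\alpha,\mu)$ on the vectors of weight $\mu$.
The lattice of $\g(S,S')$ is the orthogonal sum of those of $S$ and $S'$.

\begin{lemma}\label{le:form}
There is a nondegenerate invariant supersymmetric form $B$ of degree $0$ on
$\g(S,S')$ with $B(h_\alpha,h_\beta)=(\alpha,\beta)$ and
\[
B\bigl(\iota_i(x\otimes x'),\iota_j(y\otimes y')\bigr)
 =\delta_{ij}(-1)^{x'y}\bil(x,y)\bil(x',y').
\]
\end{lemma}
\begin{proof}
By the table, the supertrace of $h_\alpha h_\beta$ on any $S^{(i)}$ is
$(\alpha,\beta)$: in the orthogonal coordinates each term appears with a factor
$4$ or $-2$, and both equal $1$ in $k$. So the three invariant forms
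$\str(d_ie_i)$ on $\tri(S)$ agree on the Cartan subalgebra. By invariance they
agree everywhere. Call this form $B(d,e)$. Then
\begin{equation}\label{eq:dual}
B(d,\theta^it_{x,y})=\str(d_i\sigma_{x,y})=-2\bil(d_ix,y)=\bil(d_ix,y),
\end{equation}
so it is nondegenerate. Do the same for $S'$, and make the five summands of
$\g(S,S')$ orthogonal. For a triple with one element in each $\iota_i$,
invariance is the associativity of $\bil$. For a triple with two elements in the
same $\iota_i$ and one in $\tri(S)\oplus\tri(S')$, it is \eqref{eq:dual}. It is
clear for triples inside $\tri(S)\oplus\tri(S')$, and all other triples give $0$.
\end{proof}

\begin{proposition}\label{pr:roots}
The superalgebras $\g(S_8,S_{1,2})$ and $\g(S_{4,2},S_{4,2})$ have short root
gradings. The even and odd roots are, respectively,
\begin{align*}
\g(S_8,S_{1,2})&:\quad \mathsf B_4\cup\Sigma_4\cup\{\pm2\delta\}\quad\text{and}\quad
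  (\pm\delta+\Sigma_4)\cup\{\pm\delta,\ \pm\delta\pm\eps_j\},\\
\g(S_{4,2},S_{4,2})&:\quad \mathsf B_6\quad\text{and}\quad\Sigma_6,
\end{align*}
where in the second line $\eps_1,\dots,\eps_6$ are again orthogonal vectors of
square length $2$.
\end{proposition}
\begin{proof}
The roots are those of $\tri(S)$ and $\tri(S')$, and the sums of a weight of
$S^{(i)}$ and a weight of $S'^{(i)}$. This gives the first line. For the second,
take $\eps_{2i+1}=\eta_i+\eta_i'$ and $\eps_{2i+2}=\eta_i-\eta_i'$, for
$i=0,1,2$. The even roots $\pm2\eta_i$, $\pm2\eta_i'$, $\pm\eta_i\pm\eta_i'$ and
$\pm\eta_j\pm\eta_j'\pm\eta_l\pm\eta_l'$ make up $\mathsf B_6$. The odd roots
$\pm\zeta_0\pm\zeta_1\pm\zeta_2$, with $\zeta_i\in\{\eta_i,\eta_i'\}$, make up
$\Sigma_6$.

In both cases every root occurs once and has square length between $1$ and $4$,
so it is nonzero modulo $3$. Those of square length $4$ are $\pm\eps_j\pm\eps_l$
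and $\pm2\delta$, and their inner products with all roots are even. Lemma
\ref{le:form} and \eqref{eq:coroot} give the rest.
\end{proof}

\section{The Lie superalgebra $\el(5;3)$ as a maximal subalgebra}

Let $\g=\g(S_8,S_{1,2})$. Compose the parity automorphism with the automorphism
that is $-1$ on $\iota_1(S_8\otimes S_{1,2})\oplus\iota_2(S_8\otimes S_{1,2})$
and $1$ on the other summands. The result is an involution, with eigenspaces
\begin{align*}
\g_+&=\tri(S_8)\oplus\iota_0(S_8\otimes1)\oplus\frsp(V)
      \oplus\iota_1(S_8\otimes V)\oplus\iota_2(S_8\otimes V),\\
\g_-&=\iota_1(S_8\otimes1)\oplus\iota_2(S_8\otimes1)\oplus V\oplus\iota_0(S_8\otimes V).
\end{align*}
Their roots are
\[
\Phi(\g_+)=\mathsf B_4\cup\{\pm2\delta\}\cup(\pm\delta+\Sigma_4),\qquad
\Phi(\g_-)=\Sigma_4\cup\{\pm\delta,\ \pm\delta\pm\eps_j\}.
\]
The roots of $\g_-$ are pairwise distinct as functions on $\h$, as the
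eigenvalues of $h_\delta$ and the $h_{\eps_j}$ show.

\begin{theorem}\label{th:maximal}
The subalgebra $\g_+$ is isomorphic to $\el(5;3)$. It acts irreducibly on $\g_-$,
and hence it is a maximal subalgebra of $\g(S_8,S_{1,2})$.
\end{theorem}
\begin{proof}
The subalgebra $\g_+$ inherits a short root grading. For the order
$\delta\gg\eps_1>\dots>\eps_4>0$, its simple roots are the odd root
$\delta-\frac12(\eps_1+\dots+\eps_4)$ and the simple roots $\eps_4$,
$\eps_3-\eps_4$, $\eps_2-\eps_3$, $\eps_1-\eps_2$ of $\mathsf B_4$. Their Gram
matrix is
\[
\begin{pmatrix}
3&-1&0&0&0\\ -1&2&-2&0&0\\ 0&-2&4&-2&0\\ 0&0&-2&4&-2\\ 0&0&0&-2&4
\end{pmatrix}.
\]
Changing the sign of every row but the second gives, modulo $3$, the first matrix
in \eqref{eq:cartan}. So $\g_+\cong\el(5;3)$ by Proposition \ref{pr:short}.

A submodule of $\g_-$ is a sum of root spaces. By Lemma \ref{le:acute}, if it
contains $\g_\beta$, then it contains $\g_\alpha$ for every $\alpha\in\Phi(\g_-)$
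with $(\alpha,\beta)>0$. This relation connects $\Phi(\g_-)$: it joins $\delta$
to each $\delta\pm\eps_j$, it joins $-\delta$ to each $-\delta\pm\eps_j$, and it
joins $\frac12\sum s_j\eps_j\in\Sigma_4$ to both $\delta+s_1\eps_1$ and
$-\delta+s_1\eps_1$. Thus $\g_-$ is irreducible. A subalgebra properly containing
$\g_+$ meets $\g_-$ in a nonzero submodule, so it is $\g$.
\end{proof}

\section{Triple systems and the Lie superalgebra $\el(5;3)$}

This section treats the two triple systems attached to $\el(5;3)$. An
\emph{orthosymplectic triple system} \cite[Definition 6.2]{CE2} is a superspace
$T$ with a nonzero even supersymmetric form $(.|.)$ and an even triple product
$[xyz]=d_{x,y}(z)$, subject to the following conditions: $d_{x,y}$ is
superantisymmetric in $x,y$; it is a derivation of the triple product and is skew
for the form; and
\begin{equation}\label{eq:osts}
[xyz]+(-1)^{yz}[xzy]=(x|y)z+(-1)^{yz}(x|z)y-2(y|z)x .
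\end{equation}
If $T$ is even, it is called an \emph{orthogonal triple system}. The maps
$d_{x,y}$ span an ideal $\inder T$ of $\der T$.

We quote \cite[Theorem 6.3]{CE2} (see \cite[Theorem 4.5]{New} for even $T$).
Regard $V$ as odd. Then $\g(T)=(\frsp(V)\oplus\inder T)\oplus(V\otimes T)$ is a
Lie superalgebra, with the natural action of the first summand on the second and
\begin{equation}\label{eq:gT}
[u\otimes x,v\otimes y]=(-1)^x\bigl(-(x|y)\gamma_{u,v}+\la u|v\ra d_{x,y}\bigr).
\end{equation}
Conversely, in any $\bZ_2$-graded Lie superalgebra
$(\frsp(V)\oplus\frs)\oplus(V\otimes T)$, with $T$ an $\frs$-module, the bracket
on $V\otimes T$ has the form \eqref{eq:gT} with $d_{x,y}\in\frs$. If
$(.|.)\ne0$, this makes $T$ an orthosymplectic triple system.

\smallskip

The split Albert algebra is
$J=\bigoplus_{i\in\bZ_3}\bigl(ke_i\oplus\iota_i(S_8)\bigr)$, where the $e_i$ are
orthogonal idempotents of trace $1$, the $\iota_i(S_8)$ have trace $0$, and
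\begin{gather*}
e_i\circ\iota_i(x)=0,\qquad e_j\circ\iota_i(x)=\tfrac12\iota_i(x)\quad(j\ne i),\\
\iota_i(x)\circ\iota_{i+1}(y)=\iota_{i+2}(x\bullet y),\qquad
\iota_i(x)\circ\iota_i(y)=2\bil(x,y)(e_{i+1}+e_{i+2}).
\end{gather*}
The trace zero elements modulo $k1$ form an orthogonal triple system, with
$[XYZ]=X\circ(Y\circ Z)-Y\circ(X\circ Z)$ and with $(X|Y)$ the trace of
$X\circ Y$ \cite[Examples 4.20]{New}. The rules above show that
$T_{2S_8}=\iota_1(S_8)\oplus\iota_2(S_8)$ is a subsystem, and that
$(\iota_i(x)|\iota_j(y))=\delta_{ij}\bil(x,y)$.

\begin{theorem}\label{th:orthogonal}
The Lie superalgebra $\g(T_{2S_8})$ is isomorphic to $\el(5;3)$.
\end{theorem}
\begin{proof}
Identify $\iota_i(x\otimes u)$ with $u\otimes\iota_i(x)$, for $i=1,2$. Then
$\g_+=(\frsp(V)\oplus\frs)\oplus(V\otimes T_{2S_8})$, with
$\frs=\tri(S_8)\oplus\iota_0(S_8\otimes1)$. This gives a second orthogonal triple
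system on the space $T_{2S_8}$. Its Lie superalgebra is $\g_+$, by Lemma
\ref{le:faithful} applied to the parity grading of $\g_+$. By \eqref{eq:square},
it has the same bilinear form as the first, and
$d_{\iota_i(x),\iota_i(y)}=\theta^it_{x,y}$.

It remains to see that the two triple products agree. Their difference is
alternating, by \eqref{eq:osts}. Among three elements of
$\iota_1(S_8)\cup\iota_2(S_8)$, two lie in the same summand, so it suffices to
compare the operators $d_{\iota_i(x),\iota_i(y)}$. The one coming from $J$ acts
on $\iota_i(S_8)$ as $z\mapsto2\bil(y,z)x-2\bil(x,z)y=\sigma_{x,y}(z)$. On the
other summand it acts as $r_xl_y-r_yl_x$ if $i=1$, and as $l_xr_y-l_yr_x$ if
$i=2$. Now $r_xl_y+r_yl_x=l_xr_y+l_yr_x=\bil(x,y)$ by \cite[(34.1)]{KMRT}, and
$2=\frac12=-1$. So these two operators are $\frac12\bil(x,y)-r_xl_y$ and
$\frac12\bil(x,y)-l_xr_y$, which are the required components of
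$\theta^it_{x,y}$.
\end{proof}

The following lemma will be used here and in \S5.

\begin{lemma}\label{le:gT}
Let $T$ be a $\Lambda$-graded orthosymplectic triple system, with components of
dimension at most one and a nondegenerate form of degree $0$. Assume that the
induced grading of $\inder T$ is a root grading, that $h_\alpha$ acts on
$T_\beta$ as $(\alpha,\beta)$, and that $d_{x,y}=(x|y)h_\alpha$ for
$x\in T_\alpha$, $y\in T_{-\alpha}$. Then $\g(T)$ has a root grading by
$\Lambda\perp\bZ\delta'$, where $|\delta'|^2=1$. Its roots are those of
$\inder T$, the even roots $\pm2\delta'$, and the roots $\pm\delta'+\alpha$ with
$T_\alpha\ne0$, whose parity is opposite to that of $T_\alpha$.
\end{lemma}
\begin{proof}
Give degrees $\delta'$ and $-\delta'$ to vectors $u,v\in V$ with $\la u|v\ra=1$,
and put $h_{\delta'}=-\gamma_{u,v}$. For $x\in T_\alpha$ and $y\in T_{-\alpha}$,
\eqref{eq:gT} reads $[u\otimes x,v\otimes y]=\pm(x|y)h_{\delta'+\alpha}$. The
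other conditions are clear.
\end{proof}

\begin{theorem}\label{th:osts}
The space $T=\g_-$, with the product $[xyz]=[[x,y],z]$ and the restriction
$(.|.)$ of $B$, is an orthosymplectic triple system. Moreover,
$\der T\cong\el(5;3)$ and $\g(T)\cong\g(S_{4,2},S_{4,2})$.
\end{theorem}
\begin{proof}
Only the axiom \eqref{eq:osts} needs proof. Put $\alpha=\delta+\eps_1$. Then
$(\alpha,\alpha)=3$, while
\[
(\alpha,\beta)=\pm1\qquad\text{for all }\beta\in\Phi(\g_-)\setminus\{\pm\alpha\}.
\]
Take $y\in\g_\alpha$ and $z\in\g_{-\alpha}$, both odd, with $(y|z)=1$. For a
linear function close to $(\alpha,.)$, they are a highest and a lowest weight
vector of the irreducible $\g_+$-module $T$. So $y\otimes z$ generates
$T\otimes T$: the positive root spaces produce $y\otimes T$, and then the
negative ones produce everything. Both sides of \eqref{eq:osts} are
$\g_+$-equivariant, so it suffices to check the identity for these $y,z$ and for
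$x\in\g_\beta$, $\beta\in\Phi(\g_-)$.

The Jacobi identity gives $[xyz]+[xzy]=[x,h_\alpha]=-(\alpha,\beta)x$. By length,
as in Lemma \ref{le:acute}, $[x,y]=0$ if $(\alpha,\beta)>0$, and $[x,z]=0$ if
$(\alpha,\beta)<0$. Therefore
\[
[xyz]-[xzy]=|(\alpha,\beta)|\,x .
\]
The right side of \eqref{eq:osts} is $(x|y)z-(x|z)y-2x$. Both expressions equal
$x$ if $\beta\ne\pm\alpha$, and both vanish if $\beta=\pm\alpha$.

By Lemma \ref{le:faithful}, $\inder T=\g_+$. Let $D\ne0$ be a derivation of $T$,
homogeneous of degree $\nu\in\Lambda$. If $\nu\ne0$, it is the difference of two
roots of $\g_-$, so it is nonzero on $\h$. Then $D\in[\h,D]\subseteq\inder T$. If
$\nu=0$, then $D$ extends to a derivation of degree $0$ of
$\g=\inder T\oplus T$ which kills $\h$. So it acts by opposite scalars on
$\g_{\alpha_i}$ and $\g_{-\alpha_i}$, for the simple roots $\alpha_i$ of $\g$. By
Proposition \ref{pr:short}, these roots form a basis of $\h^*$ and these spaces
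generate $\g$. Hence $D\in\ad\h$. Thus $\der T=\g_+\cong\el(5;3)$.

Finally, Lemma \ref{le:gT} applies, by \eqref{eq:coroot}. Put
$\eps_5=\delta+\delta'$ and $\eps_6=\delta-\delta'$. The even roots of $\g(T)$
are those in $\mathsf B_4$ together with $\pm2\delta$, $\pm2\delta'$,
$\pm\delta\pm\delta'$ and $\pm\delta\pm\delta'\pm\eps_j$ ($j\le4$), so they form
$\mathsf B_6$. The odd roots form
$(\pm\delta+\Sigma_4)\cup(\pm\delta'+\Sigma_4)=\Sigma_6$. Propositions
\ref{pr:roots} and \ref{pr:short} give $\g(T)\cong\g(S_{4,2},S_{4,2})$.
\end{proof}

\section{The Lie superalgebra $\br(2;3)$}

The Hurwitz superalgebra $B(4,2)=\End(W)\oplus W$ has products $f\cdot g=fg$,
$w\cdot f=f(w)=\bar f\cdot w$ and $w\cdot w'=\la.|w\ra w'$, where $\bar f$ is the
adjoint of $f$. Its norm $q$ is the determinant on $\End(W)$, and
$\bil(w,w')=\la w|w'\ra$. Let $T=B(4,2)^0=\frsp(W)\oplus W$ be the space of trace
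zero elements. Its supercommutators are
\[
[f,g]=fg-gf,\qquad [f,w]=f(w),\qquad [w,w']=-\gamma_{w,w'},
\]
so it is the simple Lie superalgebra $\osp(1|2)$. The form $(.|.)=2\bil$, given
by $(f|g)=\tr(fg)$ and $(w|w')=-\la w|w'\ra$, is invariant.

\begin{theorem}\label{th:br23}
With $[xyz]=[[x,y],z]$, the space $T=B(4,2)^0$ is an orthosymplectic triple
system, and $\g(T)\cong\br(2;3)$.
\end{theorem}
\begin{proof}
In the Grassmann envelope of a Hurwitz superalgebra, trace zero elements satisfy
$xy+yx=-\bil(x,y)$ and $(xy)y=y(yx)=-q(y)x$ (see \cite{EO}). Hence
\[
[[x,y],y]=2[xy,y]=2\bil(x,y)y-4q(y)x=(x|y)y-(y|y)x,
\]
which linearizes to \eqref{eq:osts}. The other axioms are clear, and
$\inder T\cong T$.

Grade $T$ by giving degrees $\pm\eta$ to a symplectic basis of $W$, so that its
degrees are $0,\pm\eta,\pm2\eta$. Put $|\eta|^2=2$, and let $h_\eta$ act on this
basis as $\pm2$. Then $(h_\eta|h_\eta)=8=2$, so \eqref{eq:coroot} holds in $T$
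and Lemma \ref{le:gT} applies. The roots $\alpha_1=\delta'-2\eta$ and
$\alpha_2=\eta$ of $\g(T)$ are odd, and their difference is not a root. The
spaces $\g(T)_{\pm\alpha_2}$ generate $\inder T$. As $T$ is an irreducible
$\inder T$-module, adding $\g(T)_{\pm\alpha_1}$ we obtain $V\otimes T$, and hence
all of $\g(T)$. The Gram matrix is
$\left(\begin{smallmatrix}9&-4\\-4&2\end{smallmatrix}\right)$. Doubling its
second row gives, modulo $3$, the second matrix in \eqref{eq:cartan}, and Lemma
\ref{le:recognition} applies.
\end{proof}

\section{The Lie superalgebra $\br(2;5)$}

Now let $p=5$. Abbreviate $\gamma_{a,b}$ to $ab$, and put $(f|g)=2\tr(fg)$ on
each $\frsp(V_i)$. Then
\begin{equation}\label{eq:rules}
(f|ab)=\la f(a)|b\ra,\qquad a^2(b)=2\la a|b\ra a,\qquad [a^2,b^2]=4\la a|b\ra ab.
\end{equation}
The model in \cite{Models} is the $\bZ_2\times\bZ_2$-graded space
$\g=\frs\oplus C\oplus M\oplus M'$, where
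\begin{alignat*}{2}
\frs&=\frsp(V_1)\oplus\frsp(V_2),&\qquad C&=V_1\otimes V_2,\\
M&=\frsp(V_1)\otimes V_2,& M'&=V_1\otimes\frsp(V_2).
\end{alignat*}
Its even part is $\frs\oplus C$ and its odd part is $M\oplus M'$. The
superanticommutative bracket is given by that of $\frs$, by the natural action of
$\frs$, and by
\begin{alignat*}{2}
[a\otimes u,b\otimes v]&=\la u|v\ra ab+\la a|b\ra uv,
 &\qquad [f\otimes u,a\otimes\varphi]&=f(a)\otimes\varphi(u),\\
[f\otimes u,g\otimes v]&=\la u|v\ra[f,g]+(f|g)uv,
 & [f\otimes u,a\otimes v]&=f(a)\otimes uv,\\
[a\otimes\varphi,b\otimes\psi]&=-(\varphi|\psi)ab-\la a|b\ra[\varphi,\psi],
 & [a\otimes\varphi,b\otimes v]&=-ab\otimes\varphi(v),
\end{alignat*}
for $a,b\in V_1$, $u,v\in V_2$, $f,g\in\frsp(V_1)$ and
$\varphi,\psi\in\frsp(V_2)$.

\begin{theorem}\label{th:br25}
This superalgebra is a Lie superalgebra isomorphic to $\br(2;5)$.
\end{theorem}
\begin{proof}
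Let $B$ be the orthogonal sum of the forms $(.|.)$ on the two ideals of $\frs$,
the tensor product forms on $C$ and $M$, and the negative of the tensor product
form on $M'$. It is nondegenerate and supersymmetric. It is also invariant. For
triples with an element in $\frs$, this follows from the first rule in
\eqref{eq:rules}. The only other triples to consider consist of $e=b\otimes v$,
$x=f\otimes u$ and $y=a\otimes\varphi$, and here
\[
B(e,[x,y])=B([e,x],y)=B([e,y],x)=\la b|f(a)\ra\la v|\varphi(u)\ra .
\]

Pairing the Jacobian of $x_1,x_2,x_3$ with $x_4$ gives the $4$-linear form
\[
\Omega=B([x_1,x_2],[x_3,x_4])+B([x_2,x_3],[x_1,x_4])+B([x_3,x_1],[x_2,x_4]),
\]
with the usual signs, all of which are $+$ in the cases below. This form is
superalternating, and we must show that it is $0$. It vanishes if some argument
is in $\frs$, because $\frs$ acts by derivations. By the grading, we may then
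assume that $x_1,x_2$ lie in one of $C,M,M'$, and so do $x_3,x_4$. Exchanging
$V_1$ and $V_2$, with a factor $2$ on $M$ and $-2$ on $M'$, is an automorphism of
$\g$. This leaves four cases.

The spaces $C,M,M'$ are spanned by elements $c_i=a_i\otimes u_i$,
$m_i=a_i^2\otimes u_i$ and $m_i'=a_i\otimes u_i^2$. Write
$\la ij\ra=\la a_i|a_j\ra$ and $\la ij\ra'=\la u_i|u_j\ra$. By \eqref{eq:rules},
\begin{alignat*}{2}
[c_i,c_j]&=\la ij\ra'a_ia_j+\la ij\ra u_iu_j,
 &\qquad [m_i,c_j]&=2\la ij\ra\, a_i\otimes u_iu_j,\\
[m_i,m_j]&=4\la ij\ra\la ij\ra'a_ia_j+2\la ij\ra^2u_iu_j,
 & [m_i,m_j']&=-4\la ij\ra\la ij\ra'\,a_i\otimes u_j,\\
[m_i',m_j']&=-2(\la ij\ra')^2a_ia_j-4\la ij\ra\la ij\ra'u_iu_j.&&
\end{alignat*}
Put $P=\la12\ra\la34\ra$, $Q=\la23\ra\la14\ra$, $R=\la31\ra\la24\ra$, and define
$P',Q',R'$ likewise. The cycle $(123)$ permutes $P,Q,R$ cyclically, and
$(a_1a_2|a_3a_4)=Q-R$. The Pl\"ucker relations $P+Q+R=0=P'+Q'+R'$ give
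\[
\Delta:=P'(Q-R)+P(Q'-R')=2(RR'-QQ').
\]
\begin{itemize}
\item $\Omega(c_1,c_2,c_3,c_4)$ is the cyclic sum of $\Delta=2(RR'-QQ')$, which
is $0$.
\item $\Omega(m_1,m_2,m_3,m_4)$ is the cyclic sum of $16PP'(Q-R)+4P^2(Q'-R')$.
The coefficient of $P'$ in it is $16P(Q-R)+4(R^2-Q^2)=20P(Q-R)=0$, and likewise
for $Q'$ and $R'$.
\item $\Omega(c_1,c_2,m_3,m_4)$ is $\la34\ra$ times
\[
4P'(Q-R)+2P(Q'-R')-4Q(R'-P')-4R(P'-Q')=10P'(Q-R)=0 .
\]
\item $\Omega(m_1,m_2,m_3',m_4')=\la12\ra\la34\ra'(-8\Delta-16QQ'+16RR')=0$.
\end{itemize}
So $\g$ is a Lie superalgebra.

Give degrees $\pm\eta_i$ to a symplectic basis of $V_i$, with $\eta_1,\eta_2$
orthonormal, and let $h_{\eta_i}\in\frsp(V_i)$ act on this basis as $\pm1$. Then
$-B(h_{\eta_i},h_{\eta_j})=\delta_{ij}$. The nonzero degrees have multiplicity
one and coordinates between $-2$ and $2$. So, by \eqref{eq:coroot} applied to
$-B$, this is a root grading. The roots $\alpha_1=\eta_1-2\eta_2$ and
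$\alpha_2=\eta_2$ are odd, and their difference is not a root. The space
$\g_{\alpha_2}\oplus\g_{-\alpha_2}=h_{\eta_1}\otimes V_2$ generates a subalgebra
containing $\frsp(V_2)$. Adding $\g_{\pm\alpha_1}$, we obtain in turn $M'$,
$\frsp(V_1)$, $M$ and $C=[M,M']$. The Gram matrix is
$\left(\begin{smallmatrix}5&-2\\-2&1\end{smallmatrix}\right)$. Halving its first
row gives, modulo $5$, the second matrix in \eqref{eq:cartan}, and Lemma
\ref{le:recognition} finishes the proof.
\end{proof}

\end{document}
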